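# The leading constant in biased subgraph games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a strictly 2-balanced graph which contains a cycle, for example a clique or a cycle. Bednarska and Łuczak showed that the threshold bias of the Maker–Breaker $H$-game on $K_n$ is of order $n^{1/m_2(H)}$, and conjectured that it is asymptotic to a constant multiple of this function. We prove their conjecture for the budget version of the game, in which Breaker may save unused moves. This was previously known only for the triangle. The constant is the critical value of a game played on graphons. For the ordinary game we determine the constant up to a factor $1+O(\log e(H)/e(H))$.

## 1. Introduction

In the *$b$-biased $H$-game*, Maker and Breaker alternately claim free edges of $K_n$. Maker starts and takes one edge per turn, Breaker takes $b$, and Maker wins if she obtains a copy of $H$. The *threshold bias* $b_H(n)$ is the largest $b$ for which she has a winning strategy. Its study goes back to Chvátal and Erdős [5]; see [2] for background.

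Bednarska and Łuczak [3] proved that $b_H(n)=\Theta(n^{1/m_2(H)})$, where
$$m_2(H)=\max\Big\{\frac{e(H')-1}{v(H')-2}: H'\subseteq H,\ v(H')\ge 3\Big\}.$$
We call $H$ *strictly 2-balanced* if only $H'=H$ attains the maximum. Their theorem also underlies results on spanning structures. Liebenau and Nenadov [12] showed that the $K_r$-factor game has threshold bias $\Theta(n^{2/(r+2)})$ for $r\ge4$, and their Breaker plays the strategy of [3] inside the neighbourhood of one vertex. Neither result identifies a leading constant, and the basic question is whether there is one.

**Conjecture 1.1** (Bednarska and Łuczak [3]). *For every graph $H$ with a cycle, $b_H(n)/n^{1/m_2(H)}$ converges.*

For the triangle, the bounds in [5, 10] place this ratio asymptotically between $\sqrt2$ and $\sqrt{8/3}$. For other graphs with a cycle the known bounds are much further apart.

Recently Lüderssen, Nießen and Rathke [14] introduced the *budget game*. Here Breaker may claim any number of edges in a turn, provided that his total never exceeds $b$ times Maker's total. Let $\tilde b_H(n)\le b_H(n)$ be its threshold bias. They showed that $\tilde b_H(n)=\Theta(n^{1/m_2(H)})$ and that $\tilde b_{K_3}(n)=(1+o(1))\sqrt{2n}$. Our main result is Conjecture 1.1 for this game and all strictly 2-balanced graphs.

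**Theorem 1.2.** *For every strictly 2-balanced graph $H$ which contains a cycle there is $c_H>0$ such that*
$$\tilde b_H(n)=(c_H+o(1))\,n^{1/m_2(H)}.$$

Conjecture 1.1 itself is not proved here. For the ordinary game we show that it holds up to a factor which tends to 1 as $H$ grows.

**Theorem 1.3.** *Let $H$ be a strictly 2-balanced graph which contains a cycle and has $h$ edges and $a$ automorphisms. Then*

*(i) $b_H(n)\ge \big((2/a)^{1/(h-1)}-o(1)\big)\,n^{1/m_2(H)}$;*

*(ii) $b_H(n)\le \Big(\frac{h-1}{h-2}\big(2h(h-2)/a\big)^{1/(h-1)}+o(1)\Big)\,n^{1/m_2(H)}$.*

The two constants differ by a factor $1+O(\log h/h)$. For long cycles both tend to 1, whereas the upper bound of Sowa and Srivastav [17] tends to 2. The table compares them with the earlier bounds collected in [14].

| $H$ | earlier bounds | Theorem 1.3 |
|---|---|---|
| $K_4$ | $[6\cdot10^{-6},\ 2.96]$ | $[0.60,\ 1.44]$ |
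| $C_4$ | $[0.16,\ 1.89]$ | $[0.62,\ 1.89]$ |
| $C_6$ | $[0.007,\ 2.08]$ | $[0.69,\ 1.65]$ |

**Structure of the paper.** Section 2 defines a game which does not depend on $n$ and reduces Theorem 1.2 to two lemmas, one for each player. Section 3 collects the properties of random graphs that we need. Sections 4 and 5 give the strategies of Maker and of Breaker, first for the budget game and then for the ordinary one.

## 2. Probabilistic intuition in the limit

Fix $H$ as above, with $v$ vertices, $h$ edges and $a$ automorphisms. Put $p=n^{-1/m_2(H)}$, so that $n^{v-2}p^{h-1}=1$.

We identify the vertices of $K_n$ with the points $0,1/n,\dots,(n-1)/n$, and a graph with its symmetric $0/1$ matrix. Integrals over vertices are averages, so $\int G=2e(G)/n^2$. A pair $xy$ is *closing* for a graph $M$ if some copy of $H$ contains $xy$ and has all its other edges in $M$. Write $\operatorname{cl}(M)$ for the graph of closing pairs. Breaker has to own all closing pairs of Maker's graph at the end of each turn.

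Suppose that Maker's graph resembled a random graph with edge probabilities $pW(x,y)$. As in the $H$-free process [4], the number of copies closed by $xy$ would be roughly Poisson, with mean
$$\Lambda_W(x,y)=\frac1a\sum_{(s,t)}\int\prod_{ij\in E(H)\setminus\{st\}}W(x_i,x_j)\prod_{i\ne s,t}dx_i .$$
The sum is over the $2h$ ordered edges of $H$, with $x_s=x$ and $x_t=y$. If Breaker has also taken a set $D$ of pairs, his graph would have density
$$\operatorname{cost}(W,D)=\int\big(1-(1-D)\exp(-\Lambda_W)\big).$$
With bias $c/p$ he is entitled to density $c\int W$. This suggests the following game. A *step function* is a function on $[0,1)^2$ which is constant on the cells of the $m\times m$ grid for some $m$.

**Definition 2.1.** A position of the game $\mathcal G(c,\varepsilon,\beta,\delta)$ is a pair $(W,D)$ of symmetric step functions, where $W\ge0$ and $D$ is $0/1$-valued. Both are initially zero. In each round Maker adds to $W$ a symmetric step function $U$ with $0\le U\le\delta$ and $UD=0$, and then Breaker enlarges $D$ as he likes. Breaker wins if after every round
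$$W\le 1/\varepsilon\qquad\text{and}\qquad \operatorname{cost}(W,D)\le c\int W+\beta .$$

Maker can only win after finitely many rounds, so one of the players has a winning strategy [9]. Either strategy can be carried over to $K_n$.

**Lemma 2.2.** *Let $c>0$, $0<\varepsilon<1/4$ and $0<\beta<1$. There is $\delta>0$ such that if Maker wins $\mathcal G(c,\varepsilon,\beta,\delta)$, then she wins the budget game for all large $n$ and $b\le(c-2\varepsilon)/p$.*

**Lemma 2.3.** *Let $H\ne K_3$, $c>0$ and $0<\varepsilon<1/4$. There is $\beta\in(0,1)$ such that, for every $\delta>0$, if Breaker wins $\mathcal G(c,\varepsilon,\beta,\delta)$, then he wins the budget game for all large $n$ and $b\ge(c+4\varepsilon)/p$.*

*Proof of Theorem 1.2.* By [14] we may assume that $H\neq K_3$ and that $p\,\tilde b_H(n)$ is bounded away from $0$ and $\infty$. If it does not converge, choose $c$ and $\varepsilon$ with
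$$\liminf p\,\tilde b_H(n)<c-2\varepsilon<c+4\varepsilon<\limsup p\,\tilde b_H(n).$$
Take $\beta$ from Lemma 2.3 and then $\delta$ from Lemma 2.2. Whoever wins $\mathcal G(c,\varepsilon,\beta,\delta)$, one of these inequalities fails. ∎

Lemma 2.3 is the harder one. Maker need not play randomly, and she can fill up the star of a vertex before her graph has changed on the scale that $\mathcal G$ sees. Breaker will confine her to a random graph, run $\mathcal G$ slightly ahead of the real game, and store its answers for use at single vertices. He carries out these answers in bursts, which the ordinary game does not allow.

## 3. Preliminaries

Logarithms are natural, and a.a.s. means with probability tending to 1. We ignore rounding, which is harmless because all our partitions have a bounded number of parts. Strict balance implies that $\delta(H)\geq 2$ and that there is $\alpha>0$ with $p\le n^{-\alpha}$, $np\ge n^\alpha$ and
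$$n^{v(H')-2}p^{e(H')-1}\ge n^{\alpha}\quad\text{for all }H'\subsetneq H\text{ with }v(H')\ge3. \tag{1}$$

### 3.1 Regularity and dense models

The *cut norm* is $\|f\|_\square=\sup_{S,T}|\int_{S\times T}f|$. Given a vertex partition, $\bar f$ denotes the average of $f$ over each block $V_i\times V_j$. We use Szemerédi's regularity lemma in the following form (see [13]).

**Lemma 3.1.** *For all $\sigma>0$ and $m$ there is $m^*$ such that the following holds for large $n$. For every $f:[n]^2\to[0,1]$, every partition into $m$ equal parts has a refinement into at most $m^*$ equal parts $V_i$ with $\sum_{i,j}\|(f-\bar f)1_{V_i\times V_j}\|_\square\le\sigma$.*

We also need the dense model theorem [11, 16].

**Theorem 3.2.** *For every $\delta>0$ there are $k$ and $\delta'>0$ with the following property. Let $\mathcal T$ be a family of $[0,1]$-valued functions on a finite set, and let $\nu\ge0$ satisfy $|\int(\nu-1)\psi|\le\delta'$ for every product $\psi$ of at most $k$ members of $\mathcal T$, including $\psi=1$. Then for every $0\le f\le\nu$ there is $0\le f'\le1$ with $|\int(f-f')\psi|\le\delta$ for all $\psi\in\mathcal T$.*

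### 3.2 Properties of random graphs

In the rest of this section $K\ge1$ is a constant, $P=Kp$ and $\Gamma\sim G(n,P)$. By Chernoff's inequality, a.a.s. $\Gamma$ has maximum degree at most $2Pn$ and $\|\Gamma/p-K\|_\square=o(1)$. Applying Theorem 3.2 to the indicators of sets $S\times T$ and then Lemma 3.1 gives the following.

**Lemma 3.3.** *For all $\sigma>0$ and $m$ there is $m^*$ such that a.a.s., for every function $0\le X\le\Gamma/p$ on ordered pairs, every partition into $m$ equal parts has a refinement into at most $m^*$ equal parts with $\|X-\bar X\|_\square\le\sigma$.*

Let $S$ be a set of one or two pairs and $j\ge1$. Let $Y_j(S)$ count the pairs $(A,E)$ in which $A\supseteq S$ is a copy of $H$ in $K_n$, $E\subseteq A\setminus S$ has $j$ edges, and $A\setminus(S\cup E)\subseteq\Gamma$.

**Lemma 3.4.** *Let $\mu=p^{-j}\log^{3h}n$ if $|S|=1$ and $\mu=p^{-j}n^{-\alpha/2}$ if $|S|=2$. For $k=\lceil\log^2n\rceil$ and large $n$ we have $\mathbb E\,Y_j(S)^k\le(\mu/3)^k$. In particular, with probability $1-n^{-\omega(1)}$ we have $Y_j(S)\le\mu$ for all $S$ and $j$.*

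*Proof.* Choose $k$ pairs $(A,E)$ one at a time. The set $A\setminus E$ meets the union of $S$ and the earlier such sets in a graph $H'\supseteq S$, for which there are $O(k^h)$ options. Given $H'$, the expected number of completions is
$$O\big(n^{v-v(H')}p^{h-j-e(H')}\big)=O\big(p^{-j}/(n^{v(H')-2}p^{e(H')-1})\big).$$
By (1) this is $O(p^{-j})$, and $O(p^{-j}n^{-\alpha})$ if $|S|=2$. ∎

**Lemma 3.5.** *Fix $k\geq2$ and a pair $y$. Consider $k$-tuples of distinct copies of $H$ which contain $y$ and have all other edges in $\Gamma$. The expected number of those in which two copies share a vertex outside $y$ is $O(n^{-\alpha})$.*

*Proof.* Choose the copies one at a time, starting with two that share such a vertex. A copy which meets the union of $y$ and the earlier copies in $H'$ contributes a factor $O(1/(n^{v(H')-2}p^{e(H')-1}))$. This is always $O(1)$, and by (1) it is $O(n^{-\alpha})$ for the second copy. ∎

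The next lemma handles the opening of the game. It is false for the triangle, as a star shows.

**Lemma 3.6.** *Let $H\ne K_3$. For every $\varepsilon>0$ there is $\eta>0$ such that a.a.s. every $M\subseteq\Gamma$ with $\int M/p\le\eta$ satisfies $\int\operatorname{cl}(M)\le\varepsilon\int M/p$.*

*Proof.* Assume the bounds of Lemma 3.4. Suppose that $M$ has $t\le\eta pn^2$ edges and $Y>\varepsilon t/p$ closing pairs. For each closing pair fix a copy of $H$ that it closes. Since $\delta(H)\ge2$ and $v\ge4$, the other edges of this copy include two disjoint ones. Call these two the *anchors*, and the remaining $h-3$ edges the *body*.

Each edge of $M$ lies in at most $p^{-1}\log^{3h}n$ of the chosen copies, and any two lie in at most $p^{-1}n^{-\alpha/2}$. In particular $t\ge\varepsilon n^{\alpha/2}$.

Let $R\subseteq M$ contain each edge independently with probability $\rho=n^{-\alpha/4}$. Call a copy *anchored* if both its anchors lie in $R$. By Chebyshev's inequality, a.a.s. $|R|\le2\rho t$ and at least $\rho^2Y/2$ chosen copies are anchored. The expected number of ordered pairs of anchored copies whose bodies share an edge is at most
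$$\rho^2Y\cdot h\big(\rho^2\log^{3h}n+2n^{-\alpha/2}\big)/p\le \rho^2Y\Delta,\qquad\text{where }\Delta=\rho^2p^{-1}\log^{4h}n.$$
So for some $R$ with $|R|\le 2\rho t$ there are at least $\varepsilon\rho^2t/(4p)$ anchored copies, each of whose bodies meets at most $16\Delta$ others. Put $k=\lceil10\rho t\log n\rceil$. Since $k\Delta=o(\rho^2t/p)$, there are at least $(\varepsilon\rho^2t/(8p))^k$ ordered $k$-tuples of anchored copies with disjoint bodies.

Now fix $t$ and any set $R$ of at most $2\rho t$ pairs. The expected number of such $k$-tuples with bodies in $\Gamma$ is at most
$$\big(C\rho^2t^2n^{v-4}p^{h-3}\big)^k\le(C\eta\rho^2t/p)^k,$$
where $C=C(H,K)$. If $C\eta\le\varepsilon/24$, the count above is therefore reached with probability at most $3^{-k}\le n^{-10\rho t}$. A union bound over the at most $n^{4\rho t}$ sets $R$ and all $t\ge\varepsilon n^{\alpha/2}$ finishes the proof. ∎

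### 3.3 Counting closing pairs

The Poisson heuristic of Section 2 is valid for all subgraphs of $\Gamma$. The proof follows the transference method of Conlon and Gowers [6], as used for counting in [7].

**Lemma 3.7.** *For every $\gamma>0$ there is $\delta>0$ such that, for every fixed $m$, a.a.s. the following holds. Let $M\subseteq\Gamma$, and let $W:[n]^2\to[0,K]$ be symmetric with $\|M/p-W\|_\square\le\delta$. Let $D$ be a symmetric union of blocks of a vertex partition with at most $m$ parts. Then*
$$\Big|\int\big(D\cup\operatorname{cl}(M)\big)-\operatorname{cost}(W,D)\Big|\le\gamma .$$

*Proof.* Let $Z(x,y)$ be the number of copies closed by $xy$. The function $\Lambda_W$ is bounded in terms of $K$ and $H$. By the Bonferroni inequalities it thus suffices to show, for each fixed $k\geq1$, that $\int(1-D)\binom Zk$ is as close to $\int(1-D)\Lambda_W^k/k!$ as we wish when $\delta$ is small.

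Take $k$ copies of $H$, remove an ordered edge from each, and glue the copies along these ordered pairs. This gives a graph $J$ with two non-adjacent *roots*. Let $t_J(f)$ be the average, over injections $V(J)\to[n]$, of the product of $1-D$ on the roots and $f$ on all edges. By Lemma 3.5 and Markov's inequality, the two integrals equal
$$\frac{1}{k!\,a^k}\sum_Jt_J(M/p)+o(1)\qquad\text{and}\qquad\frac{1}{k!\,a^k}\sum_Jt_J(W)+o(1).$$
So we fix $J$ and show that $t_J(M/p)-t_J(W)=O(\delta)$.

Every $J'\subseteq J$ with at least two edges and no isolated vertices satisfies
$$n^{v(J')-2}p^{e(J')-1}\ge n^\alpha. \tag{2}$$
Indeed, suppose that $J'$ contains both roots. Its part in each copy, with the root pair added as an edge, is a subgraph of $H$. Multiplying over the copies gives $n^{v(J')-2}p^{e(J')}\ge1$, and (2) follows from $p\le n^{-\alpha}$. Otherwise the parts share at most one vertex. A single part satisfies (2) by (1), and each further part contributes a factor at least $np$.

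Let $\nu=\Gamma/P$. Fix an edge $g$ of $J$ and a function $f_{g'}$ for every other edge $g'$. The *dual function* $\phi(x,y)$ is the average, over injections sending $g$ to $(x,y)$, of the product of $1-D$ and the $f_{g'}$. Put $\rho=n^{-\alpha/(2e(J))}$. Let $\mathcal T$ consist of the indicators of sets $S\times T$ and of all functions $\min(\phi/2,1)$ and their transposes, where $g$ and $D$ are arbitrary and each $f_{g'}$ is $1/(\rho P)$ times a graph with at most $\rho Pn^2$ edges.

This family does not depend on $\Gamma$, and $\log|\mathcal T|=o(Pn^2)$. By Chernoff's inequality, a.a.s. Theorem 3.2 applies. It gives $0\le W'\le1$, which we may take to be symmetric, with $|\int(M/P-W')\psi|\le\delta$ for all $\psi\in\mathcal T$.

We claim that if each $f_{g'}$ is $M/P$ or $W'$, then some $\psi\in\mathcal T$ satisfies
$$\int(1+\nu)\,|\phi-2\psi|=o(1). \tag{3}$$
Independently for each $g'$, sample a graph with edge probabilities $\rho Pf_{g'}$, and replace $f_{g'}$ by $1/(\rho P)$ times this graph. The resulting dual function $\phi'$ has mean $\phi$.

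The variance of $\phi'(x,y)$ is a sum over pairs of injections whose images share an edge other than $xy$. Bound $M/P$ by $\nu$ and $W'$ by $1$ in this sum, and average over $\Gamma$. Pairs whose shared edges together with $g$ form $J'$ contribute
$$O\big(\rho^{-e(J)}n^{-(v(J')-2)}p^{-(e(J')-1)}\big)=O(n^{-\alpha/2}),$$
by (2). This upper bound for the variance does not involve $M$, $W'$, $D$ or $\Gamma(x,y)$. So a.a.s., for all $M$, $W'$ and $D$, some sample of the permitted size has $\int(1+\nu)|\phi'-\phi|=o(1)$.

Moreover, $\phi$ is at most the dual function built from $\nu$ and $1$, with $D=0$. That function has mean 1 and, by the same calculation, variance $O(n^{-\alpha})$. Hence a.a.s. $\int(1+\nu)\max(\phi-2,0)=o(1)$, and (3) holds with $\psi=\min(\phi'/2,1)$.

By (3), replacing $M/P$ by $W'$ on one edge of $J$ changes the count by at most $2\delta+o(1)$. Thus $t_J(M/p)=t_J(KW')+O(\delta)$. Finally $\|KW'-W\|_\square\le(K+1)\delta$, so the counting lemma for bounded kernels [13] gives $t_J(KW')=t_J(W)+O(\delta)$. ∎

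## 4. Maker's strategy

The games on $K_n$ are finite and have perfect information. It therefore suffices to fix a strategy of the opponent and to beat it with positive probability, as in [3, 8]. We use this for both players.

### 4.1 The budget game

*Proof of Lemma 2.2.* Put $K=1/\varepsilon$ and $\gamma=\beta/4$. Let $\delta_0\le\min(1,\gamma/c)$ be given by Lemma 3.7 for the constant $K/\gamma$ and the error $\gamma$, and put $\delta=\gamma\delta_0/4$.

Maker claims a free closing pair whenever one exists, and then she has won. Otherwise she follows her winning strategy in $\mathcal G$ against a virtual Breaker. Round $i$ of $\mathcal G$ is played as follows.

1. Let $U_i$ be her move in $\mathcal G$ and $F$ the graph of free edges. Apply Lemma 3.1 to $F$ with $\sigma=2^{-i}$, refining a grid on which $W$, $D$ and $U_i$ are constant. Permute the vertices within the intervals of the old grid so that the new parts are intervals. This does not affect earlier step functions. Call a block *exhausted* if $\bar F<\gamma$ on it.
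2. Maker goes through the edges of $F$ outside the exhausted blocks. For each she tosses a coin with success probability $pU_i/\bar F$. On a success she claims the edge in her next move, unless Breaker has taken it in the meantime, in which case it is *lost*.
3. The virtual Breaker adds to $D$ the exhausted blocks not yet in $D$, and the blocks on which $W>K-\delta$.

The virtual Breaker has finitely many possible replies in each round. By Kőnig's lemma, Maker wins $\mathcal G$ within a number of rounds, and on a grid, bounded independently of $n$. Step 3 keeps $W\le K$, so at the end
$$\operatorname{cost}(W,D)>c\int W+\beta. \tag{4}$$
Let $M$ and $B$ be the players' graphs at that point, after Breaker's last reply. Suppose that Maker has not won, so that $\operatorname{cl}(M)\subseteq B$.

The success probabilities of any pair sum to at most $Kp/\gamma$. We may therefore couple the coins so that $M\subseteq\Gamma\sim G(n,Kp/\gamma)$.

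We next compare $M/p$ with $W$. By Chernoff's inequality, the successes of round $i$, divided by $p$, are a.a.s. within $o(1)$ in cut norm of the restriction of $U_iF/\bar F$ to non-exhausted blocks. There are three further errors.

- Replacing $F/\bar F$ by 1 costs at most $2^{-i}\delta/\gamma$ in round $i$.
- The parts of the $U_i$ on exhausted blocks have total integral at most $\delta$, since such blocks enter $D$ at once.
- A pair can be tossed while belonging to Breaker in at most one round, and that toss succeeds with probability at most $p\delta/\gamma$. So a.a.s. the lost edges contribute at most $\delta/\gamma+o(1)$.

Hence $\|M/p-W\|_\square\le\delta_0$.

Let $D_1$ be the union of the exhausted blocks added to $D$. These blocks are disjoint, so the free pairs in $D_1$ have measure at most $\gamma$. The rest of $D$ has measure at most $\int W/(K-\delta)\le2\varepsilon\int W$. The budget rule gives $\int B\le bp\int M/p\le(c-2\varepsilon)\int W+c\delta_0$. By Lemma 3.7,
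$$\operatorname{cost}(W,D)\le\int\big(D_1\cup\operatorname{cl}(M)\big)+\gamma+2\varepsilon\int W\le c\int W+3\gamma+o(1).$$
This contradicts (4), so a.a.s. Maker wins. ∎

### 4.2 The ordinary game

We combine a hidden random graph with the potential behind Beck's weak win criterion [1, 2].

*Proof of Theorem 1.3 (i).* Let $b=c/p$ with $c^{h-1}<2/a$, and choose $K\geq1$ with $(c+1/K)^{h-1}<2/a$. Let $P=Kp$, $\Gamma\sim G(n,P)$ and $q=1/(b+1/P)$.

Each pair $f$ has a weight $z_f$. It is 1 if Maker owns $f$, it is 0 if Breaker owns $f$ or Maker has *rejected* it, and it is $q$ otherwise. Let $L=\sum_A\prod_{f\in A}z_f$, summed over all copies $A$ of $H$. Initially
$$L=L_0=(1+o(1))\,qn^2(c+1/K)^{-(h-1)}/a .$$
In her turn Maker picks a pair $x$ of weight $q$ which maximises $d=\partial_xL$, and reveals whether $x\in\Gamma$. If so she claims it. Otherwise she rejects it and tries again. Once no pair has weight $q$, the value $L$ is the number of copies of $H$ in her graph.

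A rejection lowers $L$ by $qd$. A claim raises it by $(1-q)d$. Each pair $y$ of weight $q$ in Breaker's reply then lowers it by at most $q(d+\partial_x\partial_yL)$, with the derivative evaluated before the claim. Apart from these second derivatives, the expected change in one trial is at least
$$P(1-q-qb)d-(1-P)qd=0.$$

Let $Z_{xy}$ be the number of copies which contain $x$ and $y$ and have all other edges in $\Gamma$. By Lemma 3.4, with probability $1-n^{-\omega(1)}$ we always have
$$\partial_x\partial_yL\le Z_{xy}+\sum_{j\ge1}q^jY_j(\{x,y\})\le 1+Z_{xy}(Z_{xy}-1)+o(1).$$
Each $y$ occurs at most once, together with some $x\in\Gamma$. By Lemma 3.5, the terms $Z_{xy}(Z_{xy}-1)$ have expected sum $o(n^2)$. The final value of $L$ thus has expectation at least $L_0-(1+o(1))qn^2/2>0$, and Maker wins with positive probability. ∎

## 5. Breaker's strategy

### 5.1 The budget game

*Proof of Lemma 2.3.* Put $K=1/\varepsilon$. Let $\eta_1$ be given by Lemma 3.6 for $K$ and $\varepsilon$, and let $\delta_0\le1$ be given by Lemma 3.7 for $K$ and the error $\varepsilon\eta_1$. Set
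$$\eta_0=\min(\eta_1,\delta_0/2),\qquad \beta=\gamma=\varepsilon\eta_0/4.$$
Given $\delta$, choose $\theta>0$ sufficiently small and set
$$\eta=\theta^3,\qquad\sigma=\theta^4,\qquad\delta'=\min(\sigma,\gamma\delta/2).$$
Constants in $O(\cdot)$ do not depend on $\theta$.

Let $M$ be Maker's graph, and call $\tau=\int M/p$ the *time*. Fix a deterministic strategy for Maker, extended arbitrarily to positions in which Breaker has overspent. In each turn Breaker claims

- **(B1)** all free closing pairs;
- **(B2)** the edges required by the simulation described below;
- **(B3)** further edges which confine Maker to a random graph.

By (B1), Maker never completes a copy of $H$. We have to show that, with positive probability, Breaker's graph has density at most $(c+4\varepsilon)\tau$ at all times.

**Confining Maker.** Let $\Gamma\sim G(n,Kp)$ be conditioned to contain Maker's first edge. Up to isomorphism this only weights $G(n,Kp)$ by its number of edges, so the properties from Section 3 still hold a.a.s.

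After (B1) and (B2), Breaker determines which edge Maker would claim if he stopped now, and reveals whether it lies in $\Gamma$. If it does not, he adds it to his move and asks again. This ensures $M\subseteq\Gamma$. The device is in the spirit of random-turn games [15].

No edge is revealed twice, and (B1) and (B2) depend only on the play. So the numbers of edges claimed under (B3) are dominated by independent geometric variables with mean $1/(Kp)$. By the maximal inequality for averages, with probability at least $1/2$ the first $t$ of these sum to at most $2t/(Kp)$ for every $t$. In that case (B3) has density at most $2\varepsilon\tau$ at all times.

From now on we assume this and the properties of $\Gamma$. It remains to show that (B1) and (B2) together have density at most $(c+2\varepsilon)\tau$. Until time $\eta_0$ there is no (B2), and Lemma 3.6 suffices.

**The simulation.** From time $\eta_0$ on, Breaker plays the role of Maker in $\mathcal G$ against the winning strategy of a virtual Breaker. He divides the game into *phases* of duration $\eta$. There are at most $2K/\eta$ of them, as $M\subseteq\Gamma$. At the start of a phase, $W$ and $D$ are constant on some $m\times m$ grid, whose intervals we call *classes*.

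Within a phase, a vertex becomes *heavy* once it meets $\theta pn$ edges of that phase. A new edge of Maker between two heavy vertices is ignored. Any other new edge is directed towards an endpoint which is not heavy. Let $X(x,y)=1/p$ if $x\to y$ is such a directed edge, and $X(x,y)=0$ otherwise. Then
$$\int X\le\eta/2\qquad\text{and}\qquad\int X(x,y)\,dx\le\theta\ \text{ for all }y. \tag{5}$$

Whenever a vertex $x$ has sent another $\delta'pn/m$ edges into a class $C$, it makes a *request* for $C$. The answer is *open* or *closed*. If it is closed, Breaker claims all free edges between $x$ and $C$.

The *type* of $x$ consists of its class and the list of its requests and answers in this phase. Lists have length at most $2Km/\delta'$, so the set $\mathcal Y$ of types is bounded in terms of $m$. The points of $[0,1)$ also have types, initially just their class. The *surplus* of a type is the measure of the points that have ever had it, minus the fraction of the vertices that have ever had it.

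Fix a rational $\zeta>0$, small in terms of $m$ and $\theta$. Suppose that a vertex $x$ of type $t$ requests $C$. Let $t^+$ and $t^-$ be the types corresponding to the answers open and closed.

1. If neither $t^+$ nor $t^-$ has surplus at least $1/n$, and the points of type $t$ have measure at least $\zeta$, take the leftmost of them, of total measure $\zeta$. For each such point $u$ let $O_u=\{y\in C:D(u,y)=0\}$.
   - If $|O_u|<\gamma/m$, then $u$ gets type $t^-$.
   - Otherwise $u$ gets type $t^+$, and we put $V'(u,y)=\delta'/(m|O_u|)$ for $y\in O_u$.

   Let $V'$ be zero elsewhere. Play $V'+V'^{\mathsf T}$ in $\mathcal G$ and let the virtual Breaker reply. This move is legal, as $2\delta'/\gamma\le\delta$.
2. If $t^+$ or $t^-$ now has surplus at least $1/n$, then $x$ gets that type and the corresponding answer.
3. Otherwise $x$ is *discarded*. It keeps type $t$, and Breaker claims all free edges at $x$.

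Let $V$ be the sum of all functions $V'$ of the phase. At the end of the phase, or when the game ends, we match vertices with points.

**Claim 5.1.** *The vertices can be permuted within their classes so that all but a fraction $\xi=\sigma/(Km)$ of them are undiscarded and lie at a point of their own type.*

*Proof.* All surpluses have absolute value at most $2\zeta$. Consider the measure of the points that currently have type $t$, minus the fraction of such vertices. It equals the surplus of $t$ minus the surpluses of its $2m$ successors, so its absolute value is at most $(4m+2)\zeta$.

A vertex of type $t$ is discarded only when the points of type $t$ have measure less than $\zeta$. Discarded vertices keep their type, so at most $(4m+3)\zeta n$ are discarded with type $t$. Hence only $O(m|\mathcal Y|\zeta)n$ vertices cannot be placed, which is at most $\xi n$ for small $\zeta$. ∎

Call the exceptional vertices *misplaced*. Take a refinement of the grid on which the types of points, $V$, $W$ and $D$ are constant. By Lemma 3.3 we can refine it further, permuting vertices only within its intervals, so that $\|X-\bar X\|_\square\le\sigma$. This is the grid of the next phase. Finally, Breaker claims all free edges in $D$. This completes the description of (B2).

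Each move in $\mathcal G$ lengthens the lists of a set of points of measure $\zeta$, so a phase contains boundedly many moves. Each move is determined by the earlier ones and the pair $(t,C)$. There are finitely many options for the next grid. By induction on the phases, all grids have size bounded independently of $n$.

**Claim 5.2.** *At the end of each phase, $\|M/p-W\|_\square\le\delta_0$ and $\int W\le\tau+O(\theta)$.*

*Proof.* Consider one phase. If $x$ is not misplaced, then for every class $C$,
$$0\le\int_C(X-V)(x,y)\,dy\le\delta'/m,$$
since each open answer accounts for mass $\delta'/m$ in both $X$ and $V$. Every row of $X$ has integral at most $2K$, and every row of $V$ has integral at most $K$, because $W\le K$. View $X$ and $V$ as integral operators. For every $[0,1]$-valued function $g$ which is constant on the classes we get
$$\|(X-V)g\|_1\le\delta'+3K\xi\le4\sigma. \tag{6}$$
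Similarly $\int V\le\int X+\sigma\le\eta$. Summing the first inequality over the phases gives the bound on $\int W$.

The construction gives $V(u,y)\le\frac m\gamma\int_CV(u,y')\,dy'$ for $y\in C$. Together with (5), this yields
$$\int V(u,y)\,du\le\frac m\gamma\Big(\frac\theta m+K\xi\Big)\le\frac{2\theta}\gamma .$$
So for every set $S$, the function $(X-V)^{\mathsf T}1_S$ has supremum norm at most $2\theta/\gamma$ and $L^1$ norm at most $2\eta$. Hence
$$\|(X-V)^{\mathsf T}1_S\|_2^2\le4\theta\eta/\gamma. \tag{7}$$

Now let $E_i=X-V$ in phase $i$, and let $\Pi_i$ be the operator which averages over the classes of phase $i$. The partitions are nested, and later permutations preserve their parts. Given vertex sets $S$ and $T$, write
$$1_T=\Pi_i1_T+(\Pi_{i+1}-\Pi_i)1_T+(1-\Pi_{i+1})1_T .$$
By (6), the first term contributes at most $4\sigma$ to $\langle1_S,E_i1_T\rangle$. The third contributes at most $2\sigma$, since $V$ and $\bar X$ annihilate it and $\|X-\bar X\|_\square\le\sigma$. The middle terms are orthogonal for different $i$, so their squared norms sum to at most 1. By (7) and the Cauchy–Schwarz inequality,
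$$\Big\|\sum_iE_i\Big\|_\square\le\frac{2K}\eta\cdot6\sigma+\Big(\frac{2K}\eta\cdot\frac{4\theta\eta}\gamma\Big)^{1/2}=O(\sqrt\theta).$$

It remains to account for the edges that were not directed. Those claimed before the simulation have mass $\eta_0$. In each phase the heavy vertices have measure at most $\eta/\theta$, so the ignored edges have mass at most $K(\eta/\theta)^2+o(1)$. Over all phases this is $O(\theta)$. Thus $\|M/p-W\|_\square\le\eta_0+O(\sqrt\theta)\le\delta_0$. ∎

**Breaker's spending.** At the end of a phase, the edges claimed under (B2) lie in $D$, with two kinds of exceptions.

- Edges claimed for a vertex in a phase in which it is misplaced have total measure at most $2\xi$ per phase, hence $O(\theta)$ overall.
- If $x$ is not misplaced and its request for $C$ was closed, then fewer than a $\gamma$-fraction of $\{x\}\times C$ lies outside $D$. For fixed $x$, the classes closed during the whole game are disjoint, because $x$ never sends another edge into a closed class. These exceptions have measure at most $2\gamma$.

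Let the phase end at time $\tau'$. Since the virtual Breaker is winning, Claim 5.2 gives
$$\int D\le\operatorname{cost}(W,D)\le c\tau'+\beta+O(\theta).$$
If $\tau'\le\eta_1$ we apply Lemma 3.6. Otherwise we apply Lemma 3.7, whose error $\varepsilon\eta_1$ is at most $\varepsilon\tau'$. In both cases
$$\int\big(D\cup\operatorname{cl}(M)\big)\le(c+\varepsilon)\tau'+\beta+O(\theta).$$
Every time $\tau$ in the phase satisfies $\tau\ge\eta_0$ and $\tau'\le\tau+\eta$. So the density of (B1) and (B2) at time $\tau$ is at most
$$(c+\varepsilon)\tau+\beta+2\gamma+O(\theta)\le(c+2\varepsilon)\tau ,$$
as required. ∎

### 5.2 The ordinary game

As in [3], Breaker uses part of his bias to limit the number of threats that a single move can create, and the rest to block them.

*Proof of Theorem 1.3 (ii).* Fix $c_1,\varepsilon>0$ and put
$$b_1=\lceil c_1/p\rceil,\qquad q=\frac1{b_1+1},\qquad T=(1+\varepsilon)\frac{2h}an^{v-2}q^{h-2}.$$
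We show that bias $b_1+T$ suffices. Since $pT\le(1+\varepsilon)(2h/a)c_1^{-(h-2)}$, the choice $c_1^{h-1}=2h(h-2)/a$ then gives the theorem.

Give Maker's edges weight $z_f=1$, Breaker's weight $0$ and free edges weight $q$. Let $k=\lceil\log^2n\rceil$. For a pair $x$, let $\Phi_x$ be the sum, over ordered $k$-tuples of copies of $H$ which contain $x$ and are otherwise edge-disjoint, of the product of the weights of their edges other than $x$. For distinct pairs $x$ and $f$, let $\Psi_{xf}$ be the expectation of $Y_1(\{x,f\})^k$ in the random graph with edge probabilities $z$. Put
$$\Phi=\sum_x\frac{\Phi_x}{(qT/(1+\varepsilon/2))^k}+\sum_{x\ne f}\frac{\Psi_{xf}}{(n^{-\alpha/2}/p)^k}.$$
This polynomial is multilinear with non-negative coefficients. Initially $\Phi_x\le(qT/(1+\varepsilon))^k$, so Lemma 3.4 shows that $\Phi$ starts at $n^{-\omega(1)}$.

In each turn Breaker first claims all free closing pairs. Then, $b_1$ times, he claims a free pair $f$ which maximises $\partial_f\Phi$. This is the potential strategy of Beck [1]: these $b_1$ edges lower $\Phi$ by at least as much as Maker's next edge raises it. Her first edge multiplies $\Phi$ by at most $1/q$, so $\Phi<1$ throughout.

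Suppose that Maker's edge $x$ creates more than $T$ free closing pairs. For each, choose a copy of $H$ that it closes. All these copies contain $x$, and their free edges are distinct. Since $\Phi<1$, every other edge of Maker lies in at most $n^{-\alpha/2}/p$ of them. Choosing greedily, we find at least $(T-khn^{-\alpha/2}/p)^k$ tuples counted by $\Phi_x$, each of weight $q^k$. Hence $\Phi_x\ge((1-o(1))qT)^k$, which contradicts $\Phi<1$. So Breaker can always block every closing pair, and he wins. ∎
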